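# A short proof of the universal property of the Albanese torsor of an algebraic stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brochard attached an Albanese morphism to an algebraic stack $X$ over a scheme $S$. When $\mathrm{Pic}^\tau_{X/S}$ is duabelian, he showed that it is initial among morphisms to torsors under abelian stacks. We give a short proof of this theorem under the same hypotheses. The universal property is obtained by exchanging the variables of a pairing with values in $\mathrm B\mathbb G_m$. The biduality that this requires is reduced, by isogenies, to the classical cases of finite group schemes and abelian schemes.

## 1. Introduction

**Motivation.** Let $X$ be a pointed smooth projective variety and $A$ an abelian variety. A pointed morphism $X\to A^t$ is a line bundle on $X\times A$ that is trivial along both axes. Read in the other variable, this bundle is a homomorphism $A\to\mathrm{Pic}_X$. This is why the Albanese variety is dual to the Picard variety (see [FGA, 3.3]).

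A morphism from an orbifold to an abelian variety forgets all automorphism groups, so stacks call for a larger class of targets. Brochard [Br] introduced such a class and proved the corresponding universal property. We show that the argument above carries over to his setting.

**Albanese morphism.** Let $f:X\to S$ be an algebraic stack over a scheme, subject to the following hypothesis.

> **(H)** The morphism $f$ has sections fppf-locally on $S$, and $\mathcal O_S\to f_*\mathcal O_X$ is an isomorphism after every base change.

Write $D(G)=\mathcal Hom(G,\mathrm B\mathbb G_m)$ for the dual of a commutative group stack $G$. The Albanese morphism $a_X:X\to A^1_\tau(X)$ takes values in a torsor under $A^0_\tau(X)=D(\mathrm{Pic}^\tau_{X/S})$. Its construction is recalled in Section 4, and duabelian groups and abelian stacks are defined in 2.2.

Let $b:X\to T$ be a morphism to a torsor under a commutative group stack $B$. A *factorization* of $b$ is a triple $(c_0,c_1,\gamma)$ consisting of a homomorphism $c_0:A^0_\tau(X)\to B$, a $c_0$-equivariant morphism $c_1:A^1_\tau(X)\to T$, and a 2-isomorphism $\gamma:c_1\circ a_X\Rightarrow b$.

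**Theorem 1.1** ([Br, Theorem 8.1]). *Assume that (H) holds and that $\mathrm{Pic}^\tau_{X/S}$ is duabelian. Then $A^0_\tau(X)$ is an abelian stack. Every morphism $b$ from $X$ to a torsor under an abelian stack has a factorization, and there is exactly one isomorphism between any two factorizations of $b$.*

The original proof studies line bundles on the target. It identifies $D(B)$ with $\mathrm{Pic}^\tau_{B/S}$, using representability and finiteness theorems for Picard functors of stacks [Br, 3.23]. It then proves a theorem of the square for abelian stacks [Br, §6] and computes the Picard functor and the Albanese torsor of a $B$-torsor [Br, 7.6–7.9]. Finally it constructs and compares the 2-isomorphisms by hand [Br, 8.2, 8.3].

None of these steps is needed here. We write $P=\mathrm{Pic}^\tau_{X/S}$ and, locally, $B=D(Q)$. Once $X$ is pointed, the proof is the chain of equivalences
$$\mathrm{Hom}(D(P),D(Q))\simeq\mathrm{Hom}(Q,P)=\mathrm{Hom}(Q,\mathrm{Pic}_{X/S})\simeq\mathrm{Map}_*(X,D(Q)).$$

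The last equivalence is an old idea. For an abelian variety $Q$ it is the correspondence recalled above, and for finite $Q$ it is Raynaud's description of torsors [Ra, 6.2.1]. The closest precedent is the work of Campbell and Hayash [CH, §2.2]. For a smooth curve over a field, they use this exchange of variables to deduce an Albanese property for dualizable targets from a duality theorem for Picard stacks. Laurent and Schröer [LS] give a different, geometric treatment for algebraic spaces, with torsors under abelian schemes as targets.

**Duality.** The chain requires two facts: $P$ is dualizable, and $B$ is locally a dual. Both are proved in [Br, 4.10, 4.13], by showing that certain obstructions in $\mathcal Ext^2(A,\mathbb G_m)$ vanish, for $A$ an abelian scheme. We reprove them by filtering $P$ and $B$ differently. Locally there are isogenies $P\to A$ and $A'\to B$ with $A$ and $A'$ abelian schemes, and an isogeny can be dualized twice with no obstruction. No higher Ext sheaf has to be studied.

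Several ingredients of this step come from [Br]: the isogeny $P\to A$ (proof of 2.16 there), the truncation of triangles (3.9, 3.10), and the argument for our Proposition 3.3 (2.18). Isogenies onto abelian schemes are also central to the recent work of Dhillon and Nasserden [DN] on Brochard's duality conjecture. The contribution of this note is to treat abelian stacks by the same device, and to derive Theorem 1.1 from the resulting biduality alone.

**Contents.** Section 2 constructs the isogenies and Section 3 dualizes them. Section 4 recalls the Albanese torsor, and Section 5 proves the theorem. Section 6 states the classical facts on finite group schemes and abelian schemes that we use. The proof of Theorem 1.1 relies on no result of [Br].

**Notations and terminology.** Sheaves and stacks live on the big fppf site of $S$, and "locally" refers to this topology. A *finite group* means a finite locally free commutative $S$-group scheme. By descent, a commutative extension of two finite groups is a finite group. For an abelian sheaf $M$ we put $M^D=\mathcal Hom(M,\mathbb G_m)$ and $E^1(M)=\mathcal Ext^1(M,\mathbb G_m)$.

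The Picard stack $\mathcal Pic(X/S)$ is the stack of morphisms $X\to\mathrm B\mathbb G_m$, and $\mathrm{Pic}_{X/S}$ is its sheaf of isomorphism classes. A section of $\mathrm{Pic}_{X/S}$ lies in $\mathrm{Pic}^0_{X/S}$ if it is algebraically equivalent to zero at each geometric point. It lies in $\mathrm{Pic}^\tau_{X/S}$ if, at each geometric point, some positive multiple of it is algebraically equivalent to zero.

## 2. Commutative group stacks

Group stacks are strictly commutative. We handle them through Deligne's dictionary.

**Theorem 2.1** ([SGA4, XVIII, 1.4.15 and 1.4.18]). *The functor $[K^{-1}\to K^0]\mapsto[K^0/K^{-1}]$ is an equivalence from the derived category of complexes of abelian sheaves in degrees $-1,0$ to the category of commutative group stacks and isomorphism classes of homomorphisms. The stack $\mathcal Hom(G,H)$ corresponds to $\tau_{\le0}R\mathcal Hom(G,H)$.*

We use the same letter for a stack and its complex, so the classifying stack of a sheaf $M$ is $M[1]$. Put $G^\vee=R\mathcal Hom(G,\mathbb G_m[1])$. Then $D(G)=\tau_{\le0}G^\vee$, and for a sheaf $M$ we have
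$$H^{-1}(D(M))=M^D,\quad H^0(D(M))=E^1(M),\quad D(M[1])=M^D,\quad H^1(M[1]^\vee)=E^1(M).\tag{1}$$

A sequence $0\to G'\to G\to G''\to0$ of commutative group stacks is *exact* if its two arrows can be completed to a distinguished triangle. For sheaves this is the usual notion.

**Definition 2.2.**

1. A *duabelian group* is an abelian sheaf $P$ that fits in an exact sequence $0\to A\to P\to C\to0$, with $A$ an abelian scheme and $C$ a finite group.
2. An *abelian stack* is a commutative group stack $B$ such that $A=H^0(B)$ is an abelian scheme and $C=H^{-1}(B)$ is a finite group.
3. An *isogeny* is a homomorphism $G\to H$ that fits in an exact sequence $0\to F\to G\to H\to0$, with $F$ a finite group.

The first two notions are those of [Br, 2.15, 2.17]. Their geometric descriptions are recalled in Remark 6.3.

**Proposition 2.3.** *In the notation of 2.2, suppose that an integer $n\ge1$ kills $C$. (This holds Zariski-locally, by 6.1.)*

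*(a) For a duabelian group $P$, there is an isogeny $p:P\to A$ whose restriction to $A$ is $[n]$.*

*(b) For an abelian stack $B$, there is an isogeny $s:A\to B$.*

*Proof.* Recall from 6.2 that $[n]:A\to A$ is an epimorphism whose kernel $A[n]$ is a finite group.

(a) Multiplication by $n$ on $P$ takes values in $A$, which defines $p$. It is an epimorphism because its restriction to $A$ is one. By the snake lemma its kernel $F$ fits in an exact sequence
$$0\to A[n]\to F\to C\to0,$$
so $F$ is a finite group.

(b) Consider the distinguished triangle $C[1]\to B\xrightarrow{\pi}A$. Multiplication by $n$ on $B$ restricts to zero on $C[1]$, so it equals $s\circ\pi$ for some $s:A\to B$. Applying $H^0$ gives $H^0(s)=[n]$. Complete $s$ to a distinguished triangle $F\to A\to B$. Since $[n]$ is an epimorphism, the long exact cohomology sequence shows that $F$ is concentrated in degree $0$ and fits in an exact sequence
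$$0\to C\to F\to A[n]\to0.$$
So $F$ is a finite group. ∎

## 3. Dualizability

The evaluation map $e_G:G\to DD(G)$ sends $g$ to $(\varphi\mapsto\varphi(g))$. It is natural in $G$ and commutes with base change. One calls $G$ *dualizable* if $e_G$ is an isomorphism, which is a local condition on $S$.

Finite groups $F$ and abelian schemes $A$ are dualizable, with $D(F)=F^D[1]$ and $D(A)=A^t$. These facts are classical; see Section 6.

**Lemma 3.1.** *Let $0\to F\to G\to H\to0$ be exact, with $F$ a finite group. Then the sequences*
$$0\to D(H)\to D(G)\to D(F)\to0,\qquad 0\to DD(F)\to DD(G)\to DD(H)\to0$$
*are exact.*

*Proof.* A distinguished triangle $K\to L\to M$ remains distinguished after applying $\tau_{\le0}$, provided that $H^0(L)\to H^0(M)$ is onto. Indeed, a cone $N$ of $\tau_{\le0}K\to\tau_{\le0}L$ lies in degrees $\le0$ and maps to $M$ compatibly with the two triangles. This map is an isomorphism on $H^i$ for $i<0$ by the five lemma, and for $i=0$ by the surjectivity. Hence $N\simeq\tau_{\le0}M$.

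This applies to $H^\vee\to G^\vee\to F^\vee$, because $H^0(F^\vee)=E^1(F)=0$. We obtain the first sequence.

It then applies to $D(F)^\vee\to D(G)^\vee\to D(H)^\vee$. Here the cokernel in question embeds in $H^1(D(F)^\vee)$, which is $E^1(F^D)=0$ by (1). We obtain the second sequence. ∎

**Proposition 3.2.** *Let $A$ be an abelian scheme and $F$ a finite group.*

*(a) If $0\to F\to P\to A\to0$ is exact, then $P$ is dualizable. In particular, duabelian groups are dualizable.*

*(b) If $0\to F\to A\to B\to0$ is exact, then $B\simeq D(Q)$ for a sheaf $Q$ that fits in an exact sequence $0\to F^D\to Q\to A^t\to0$.*

*Proof.* (a) By Lemma 3.1, the sequence $0\to DD(F)\to DD(P)\to DD(A)\to0$ is exact. Its outer terms are sheaves, since $e_F$ and $e_A$ are isomorphisms. It is therefore a short exact sequence of sheaves, and $e_P$ is an isomorphism by the five lemma. The last assertion follows from 2.3(a).

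(b) Put $Q=D(B)$. By Lemma 3.1, the sequence $0\to Q\to A^t\to F^D[1]\to0$ is exact. Its cohomology sequence shows that $Q$ is a sheaf of the stated form. By the same lemma, $D(Q)$ is a cone of $DD(F)\to DD(A)$. The isomorphisms $e_F$ and $e_A$ identify this arrow with $F\to A$, whose cone is $B$. ∎

**Proposition 3.3.** *The dual of a duabelian group is an abelian stack.*

*Proof.* Let $0\to A\xrightarrow{i}P\to C\to0$ be as in 2.2. By (1), we must show that $P^D$ is a finite group and that $E^1(P)$ is an abelian scheme.

Since $A^D=0$, we have $P^D=C^D$. Since $E^1(C)=0$, the map $i^*:E^1(P)\to E^1(A)=A^t$ is injective. It is also an epimorphism, because locally 2.3(a) gives $i^*p^*=[n]$ on $A^t$. Thus $E^1(P)\simeq A^t$. ∎

## 4. The Albanese torsor

From now on $X$ satisfies (H). We recall the construction of [Br, §7], for an arbitrary subgroup sheaf $P\subset\mathrm{Pic}_{X/S}$. Brochard credits Moret-Bailly with the idea of the map $y\mapsto y^*$.

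Let $\mathcal P\subset\mathcal Pic(X/S)$ be the preimage of $P$, and let $\mathrm{cl}:\mathcal P\to P$ be the projection. Pullback from $S$ gives a homomorphism $f^*:\mathrm B\mathbb G_m\to\mathcal P$.

**Definition 4.1.** Put $A^0=D(P)$. Let $A^1\subset D(\mathcal P)$ be the substack of homomorphisms $r:\mathcal P\to\mathrm B\mathbb G_m$ such that $r\circ f^*\simeq\mathrm{id}$. (Such an isomorphism is unique, since $D(\mathrm B\mathbb G_m)$ is a sheaf.) An object $\varphi$ of $A^0$ acts on $A^1$ by $r\mapsto\varphi\circ\mathrm{cl}+r$. The *Albanese morphism* is
$$a_X:X\to A^1,\qquad y\mapsto y^*.$$

For $P=\mathrm{Pic}^\tau_{X/S}$ this gives the objects $A^0_\tau(X)$, $A^1_\tau(X)$ and $a_X$ of Theorem 1.1. In [Br, 7.5], $A^1_\tau(X)$ is obtained from the torsor attached to the whole of $\mathrm{Pic}_{X/S}$ by extending the structure group. Restriction of $r$ to $\mathcal P$ is equivariant and preserves $y^*$, so it identifies the two constructions.

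Suppose that $X$ has a section $x$. For a commutative group stack $G$, a *pointed morphism* is a morphism $b:X\to G$ together with an isomorphism $b(x)\simeq0$. Pointed morphisms form a groupoid $\mathrm{Map}_*(X,G)$ and, as the base varies, a stack $\mathcal Map_*(X,G)$.

**Lemma 4.2.** *A section $x$ of $X$ determines an isomorphism $\mathrm{Pic}_{X/S}\simeq\mathcal Map_*(X,\mathrm B\mathbb G_m)$ and an equivariant isomorphism $A^1\simeq A^0$. Under these, $a_X$ becomes the pointed morphism*
$$a:X\to D(P),\qquad a(y)(L)=y^*L,$$
*where $L\in P$ is viewed as a line bundle trivialized along $x$.*

*Proof.* By (H), the automorphism sheaf of a line bundle on $X$ is $\mathbb G_m$. So
$$(x^*,\mathrm{cl}):\mathcal Pic(X/S)\to\mathrm B\mathbb G_m\times\mathrm{Pic}_{X/S}$$
is an isomorphism on $H^{-1}$ and $H^0$, hence an isomorphism. It identifies $\mathrm{Pic}_{X/S}$ with the kernel of $x^*$, which is $\mathcal Map_*(X,\mathrm B\mathbb G_m)$.

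It also gives $\mathcal P\simeq\mathrm B\mathbb G_m\times P$, with $f^*$ the inclusion of the first factor. Hence $r\mapsto r|_P$ is an equivariant isomorphism $A^1\to D(P)$, and it sends $y^*$ to $a(y)$. The trivializations along $x$ give $a(x)\simeq0$. ∎

Since $X$ has sections locally, $A^1$ is always an $A^0$-torsor.

## 5. Universal properties

We begin with the pointed case.

**Proposition 5.1.** *Suppose that $X$ has a section $x$ and that $P$ is dualizable. Let $Q$ be a commutative group stack such that every homomorphism $Q\to\mathrm{Pic}_{X/S}$ factors through $P$. Then*
$$a^*:\mathrm{Hom}(D(P),D(Q))\to\mathrm{Map}_*(X,D(Q)),\qquad c\mapsto c\circ a,$$
*is an equivalence of groupoids.*

*Proof.* A homomorphism $Q\to DD(P)$ and a homomorphism $D(P)\to D(Q)$ are the same thing, namely a biadditive morphism $Q\times D(P)\to\mathrm B\mathbb G_m$. Since $e_P$ is an isomorphism, we get an equivalence
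$$\alpha:\mathrm{Hom}(Q,P)\to\mathrm{Hom}(D(P),D(Q)),\qquad\alpha(u)(\varphi)=\varphi\circ u.$$

Likewise, a pointed morphism $X\to D(Q)$ and a homomorphism $Q\to\mathcal Map_*(X,\mathrm B\mathbb G_m)$ are the same thing. Each is a morphism $X\times Q\to\mathrm B\mathbb G_m$ that is additive in $Q$, with an additive trivialization along $x$. By Lemma 4.2, we get an equivalence
$$\beta:\mathrm{Map}_*(X,D(Q))\to\mathrm{Hom}(Q,\mathrm{Pic}_{X/S}),$$
where $\beta(b)(q)$ is the class of the line bundle $y\mapsto b(y)(q)$.

For $b=\alpha(u)\circ a$, this line bundle is $y\mapsto a(y)(u(q))=y^*u(q)$, which is $u(q)$ itself. So $\beta\circ a^*\circ\alpha$ is the inclusion of sets
$$\mathrm{Hom}(Q,P)\subset\mathrm{Hom}(Q,\mathrm{Pic}_{X/S}).$$
This inclusion is a bijection by hypothesis, so $a^*$ is an equivalence. ∎

Factorizations through $a_X:X\to A^1$ are defined as in the introduction, with the conventions of [Br, 5.1 and §8]. An equivariant morphism $c_1$ comes with functorial isomorphisms
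$$\sigma_{g,z}:c_0(g)+c_1(z)\simeq c_1(g+z)$$
compatible with the associativity of the actions. An isomorphism of factorizations is a pair of 2-isomorphisms $c_0\Rightarrow c_0'$ and $c_1\Rightarrow c_1'$, the first one additive, that is compatible with $\sigma$ and $\gamma$.

**Theorem 5.2.** *Assume that (H) holds and that $P$ is dualizable. Let $B$ be a commutative group stack that is locally of the form $D(Q)$, where every homomorphism $Q\to\mathrm{Pic}_{X/S}$ factors through $P$, and this remains true after any base change. Then, for every morphism $b$ from $X$ to a $B$-torsor $T$, the groupoid of factorizations of $b$ is equivalent to a point.*

*Proof.* Morphisms and 2-morphisms of stacks glue, so the factorizations of $b$ over varying $S$-schemes form a stack. We show that this stack is isomorphic to $S$, which is a local question. It suffices to show that its fiber is equivalent to a point over every $S$-scheme on which $X$ has a section and $B$ has the stated form. The hypotheses are stable under base change, so we may assume that this scheme is $S$.

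Choose a section $x$. Trivialize $A^1$ by Lemma 4.2, and trivialize $T$ by the point $b(x)$. Then $a_X$ and $b$ become pointed morphisms $a:X\to A^0$ and $b:X\to B$.

An equivariant morphism $c_1:A^0\to B$ is determined by $c_0$ and $t=c_1(0)$. Indeed, $\sigma_{g,0}$ identifies $c_1$ with $g\mapsto c_0(g)+t$, and the associativity condition on $\sigma$ says that this identification is equivariant. Thus $(c_0,c_1)\mapsto(c_0,c_1(0))$ is an equivalence from equivariant pairs to $\mathrm{Hom}(A^0,B)\times B(S)$. Factorizations become triples
$$(c_0,\ t,\ \gamma:c_0\circ a+t\Rightarrow b).$$

The value of $\gamma$ at $x$ is an isomorphism $t\simeq0$. Transporting along it, we see that every triple is isomorphic to one in which $t=0$ and $\gamma$ is pointed. An isomorphism between two such triples is the identity on $t$, by its compatibility with $\gamma$ at $x$.

The groupoid of factorizations is therefore equivalent to that of pairs $(c_0,\gamma)$, where $\gamma:c_0\circ a\Rightarrow b$ is pointed. This is the fiber of $a^*$ over $b$, which is equivalent to a point by Proposition 5.1. ∎

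*Proof of Theorem 1.1.* Take $P=\mathrm{Pic}^\tau_{X/S}$. It is dualizable by 3.2(a), and $D(P)$ is an abelian stack by 3.3.

Let $B$ be an abelian stack. By 2.3(b) and 3.2(b), locally $B\simeq D(Q)$ with an exact sequence
$$0\to F^D\to Q\to A^t\to0.$$
We may assume that an integer $m\ge1$ kills $F^D$. Let $u:Q\to\mathrm{Pic}_{X/S}$ be a homomorphism, defined after any base change. Then $mu$ vanishes on $F^D$, so it factors through $A^t$. The geometric fibers of $A^t$ are connected, so $mu$ takes values in $\mathrm{Pic}^0_{X/S}$. Hence $u$ takes values in $\mathrm{Pic}^\tau_{X/S}$, and Theorem 5.2 applies. ∎

**Remark 5.3.** Other dualizability results can be inserted in Theorem 5.2.

1. If $\mathrm{Pic}_{X/S}$ is dualizable, take $P=\mathrm{Pic}_{X/S}$. The theorem then applies to every dualizable $B$. Together with [Br, 4.8], this gives Brochard's second universal property [Br, Theorem 8.8].
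2. If $\mathrm{Pic}^\tau_{X/S}$ is only a proper, flat and finitely presented algebraic space, it is dualizable by [DN, Theorem 1.4]. So existence and uniqueness of factorizations hold without cohomological flatness. In this case we do not claim that $A^0_\tau(X)$ is an abelian stack.

## 6. Some classical results on group schemes

The base $S$ is an arbitrary scheme.

**Theorem 6.1.** *Let $F$ be a finite group.*

*(a) If $F$ has constant rank $n$, then $n$ kills $F$* (Deligne, see [TO, §1]).

*(b) The sheaf $F^D$ is a finite group, and $F\to F^{DD}$ is an isomorphism* (Cartier, see [TO, §1]).

*(c) We have $E^1(F)=0$* [SGA7, VIII, 3.3.1].

By (1), it follows that $D(F)=F^D[1]$ and $DD(F)=F^{DD}$. The homomorphism $e_F(g)$ sends an automorphism $\chi\in F^D$ of the neutral object of $D(F)$ to $\chi(g)$. So $e_F$ is the isomorphism in (b), and $F$ is dualizable.

**Theorem 6.2.** *Let $A$ be an abelian scheme.*

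*(a) For $n\ge1$, the map $[n]:A\to A$ is finite, locally free and surjective* [FC, I, §1].

*(b) The sheaf $A^t=\mathrm{Pic}^0_{A/S}$ is an abelian scheme, and the Poincaré bundle defines an isomorphism $A\to A^{tt}$* ([FC, I, §1], [SGA7, VIII, 3.2]).

*(c) We have $A^D=0$, and sending an extension to its underlying $\mathbb G_m$-torsor is an isomorphism $E^1(A)\to A^t$* (Barsotti–Weil formula, [SGA7, VII, 1.3.8.2]; see also [RR, Corollary 3.6]).

By (1), it follows that $D(A)=A^t$ and $DD(A)=A^{tt}$. The evaluation pairing $A\times D(A)\to\mathrm B\mathbb G_m$ is a line bundle that is trivial along $0\times D(A)$ and is classified by the isomorphism in (c). It is therefore the Poincaré bundle. So $e_A$ is the isomorphism in (b), and $A$ is dualizable.

**Remark 6.3.** Brochard also characterizes duabelian groups and abelian stacks geometrically. We did not use these descriptions. So that Theorem 1.1 may be read with either one, we recall the translation, following [Br, 2.14, 2.16].

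(a) Let $g:P\to S$ be a commutative group algebraic space that is proper, flat, finitely presented and cohomologically flat. Then $g_*\mathcal O_P$ is finite locally free and commutes with base change. Thus $C=\mathrm{Spec}\,g_*\mathcal O_P$ is a finite group and $P\to C$ is a homomorphism [SGA3, VI$_B$, 11.3.1]. On each geometric fiber, this homomorphism is faithfully flat with smooth connected kernel [SGA3, VI$_B$, 12.2]. By the fiberwise criterion it is faithfully flat. Its kernel is smooth and proper with connected geometric fibers, hence an abelian scheme [FC, I, 1.9]. So $P$ is duabelian.

(b) Let $B$ be a commutative group stack such that $H^{-1}(B)$ is a finite group. By translation, this means that the inertia of $B$ is finite locally free. Locally on $H^0(B)$, the map $B\to H^0(B)$ is the classifying stack of this group, so it is smooth, proper and a universal homeomorphism. Moreover, $B$ is algebraic exactly when $H^0(B)$ is an algebraic space [LMB, 10.1, 10.8]. Hence $B$ is algebraic, proper, flat and finitely presented with connected reduced geometric fibers if and only if $H^0(B)$ is so, that is, if and only if $H^0(B)$ is an abelian scheme.

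## References

[Br] S. Brochard, *Duality for commutative group stacks*, Int. Math. Res. Not. (2021); arXiv:1404.0285.

[CH] J. Campbell and A. Hayash, *Geometric class field theory and Cartier duality*, arXiv:1710.02892.

[DN] A. Dhillon and B. Nasserden, *Finite extensions of abelian schemes and duality for commutative group stacks*, arXiv:2609.02826.

[FC] G. Faltings and C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.

[FGA] A. Grothendieck, *Technique de descente et théorèmes d'existence en géométrie algébrique VI*, Séminaire Bourbaki, exp. 236, 1962.

[LMB] G. Laumon and L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[LS] B. Laurent and S. Schröer, *Para-abelian varieties and Albanese maps*, Bull. Braz. Math. Soc. 55 (2024), article 4.

[Ra] M. Raynaud, *Spécialisation du foncteur de Picard*, Publ. Math. IHÉS 38 (1970), 27–76.

[RR] G. Ribeiro and Z. Rosengarten, *Extensions of abelian schemes and the additive group*, arXiv:2506.17393.

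[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes I*, revised edition, Soc. Math. France, 2011.

[SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas III*, Lecture Notes in Math. 305, Springer, 1973 (exposé XVIII by P. Deligne).

[SGA7] A. Grothendieck, *Groupes de monodromie en géométrie algébrique I*, Lecture Notes in Math. 288, Springer, 1972.

[TO] J. Tate and F. Oort, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. (4) 3 (1970), 1–21.
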